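\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title[Invariant forms and pairs of involutions]{The classification of invariant forms in characteristic two and pairs of involutions in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and let $k$ be an algebraically closed field of characteristic $2$. We give complete isometry invariants for the non-degenerate $G$-invariant quadratic forms, and for the non-degenerate $G$-invariant symmetric bilinear forms, on arbitrary $kG$-modules. They are the module, a norm, and one additive invariant with values in a commutative algebraic group.

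We then compute the Witt group of forms on projective modules. It is an algebraic group, generated by forms induced from dihedral subgroups. Its dimension counts the classes of pairs of involutions which no involution interchanges, and the rank of its component group counts the strongly real classes of odd order.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $2$, $G$ is a finite group, and modules are finite dimensional $kG$-modules. We treat two cases together. In the \emph{quadratic case} a \emph{form} is a $G$-invariant quadratic form $q$, and $\hat q$ is its polarization. In the \emph{symmetric case} a form is a $G$-invariant symmetric bilinear form $q$, possibly symplectic, and $\hat q=q$. We call $q$ non-degenerate if $\hat q$ is. A classification of such forms includes that of the homomorphisms from $G$ to $\op{O}_{2n}(k)$ and $\op{Sp}_{2n}(k)$, up to conjugacy.

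In odd characteristic an orthogonal or symplectic representation is determined by its underlying module. In characteristic $2$ one indecomposable module may carry infinitely many forms, and both the Krull--Schmidt theorem and Witt cancellation fail. Gow and Murray \cite{GM} determined which principal indecomposable modules carry a non-degenerate form. Here we classify the forms themselves, on all modules.

Call a form \emph{even} if it is $x\mapsto\beta(x,x)$ (quadratic case) or $\beta+\beta^\T$ (symmetric case) for some $G$-invariant bilinear form $\beta$. A form $q$ on $X$ \emph{dominates} a form $q'$ on $X'$ if $q'$ differs by an even form from the pullback of $q$ along a homomorphism $X'\to X$. Two forms have the same \emph{norm} if each dominates the other. In Section \ref{S:isometry} we attach to the norm of $q$ a commutative algebraic group $Q$, which is a quotient of a closed additive group of forms on $X^*$. The dual of $q$ defines an element $\gamma(q)\in Q$, and $\gamma$ is additive on orthogonal sums.

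\begin{Theorem}\label{T:main}
Non-degenerate forms $q$ on $X$ and $q'$ on $X'$ are isometric if and only if the following hold:
\begin{itemize}
\item[(i)] $X\cong X'$ as $kG$-modules;
\item[(ii)] $q$ and $q'$ have the same norm;
\item[(iii)] $\gamma(q)=\gamma(q')$.
\end{itemize}
\end{Theorem}

This restores a form of Witt's theorem:

\begin{Corollary}\label{C:cancel}
Let $q,q',p$ be non-degenerate forms with $q\perp p\cong q'\perp p$. If both $q$ and $q'$ dominate $p$, then $q\cong q'$.
\end{Corollary}

On projective modules the invariants have a description in terms of the group. Let $\Omega$ be the set of involutions of $G$, together with $1$ in the symmetric case. The norm of a form $q$ on a projective module is then a submodule $M(q)$ of the conjugation module $k\Omega$. Call $s,t\in\Omega$ \emph{linked} if $t=rsr$ for some $r\in\Omega$. Let $\cU$ be the set of $G$-orbits of unordered pairs $\{s,t\}$ which are not linked, and let $\cD$ be the set of $G$-orbits $[s,t]$ of all ordered pairs from $\Omega$. Define $\cW$ to be the group of all $(a,\kappa)\in k\cU\oplus k\cD$ such that
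\begin{equation}\label{E:W}
\kappa=\sum_{[r,s]\in\cD}\kappa_{r,s}^2\,[rsr,s]+\sum_{\{s,t\}\in\cU}a_{s,t}\bigl([s,t]+[t,s]\bigr).
\end{equation}
Write $W(G)$ for the Witt group of non-degenerate forms on projective modules.

\begin{Theorem}\label{T:witt}
There is an explicit isomorphism $w:W(G)\to\cW$. Suppose moreover that $q$ and $q'$ are non-degenerate forms on isomorphic projective modules, and that $M(q)=M(q')$ is spanned by a subset of $\Omega$. Then $q\cong q'$ if and only if $w(q)=w(q')$.
\end{Theorem}

An element of $G$ is \emph{strongly real} if it is the product of two elements which square to $1$.

\begin{Corollary}\label{C:structure}
Let $G$ have even order, let $u=|\cU|$, and let $\sigma$ be the number of strongly real classes of elements of odd order. Then:
\begin{itemize}
\item[(i)] $W(G)\cong k^u\times({\mathbb Z}/2)^\sigma$.
\item[(ii)] The component group of\/ $W(G)$ has a basis indexed by the principal indecomposable modules which carry a non-degenerate form.
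\item[(iii)] $W(G)$ is generated by forms induced from the subgroups $\langle s,t\rangle$ with $s,t\in\Omega$.
\end{itemize}
\end{Corollary}

Parts (i) and (ii) contain the counting theorem of \cite{GM}, which appears here as the calculation of a component group. The continuous part of $W(G)$ detects blocks of defect zero:

\begin{Theorem}\label{T:block}
Let $B$ be a $2$-block of\/ $G$ in which some principal indecomposable module carries a non-degenerate symmetric form. Then $B$ has defect zero if and only if every projective $B$-module carries only finitely many non-degenerate symmetric forms, up to isometry.
\end{Theorem}

Example \ref{Ex:U33} also disproves a conjecture of \cite{GM} on Frobenius--Schur indicators. We have a closed formula for $Q$ only for the norms in Theorem \ref{T:witt}; in general it is given by equations. The question of which irreducible modules have quadratic type is not addressed.

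\section{The norm of a form}\label{S:norm}

We first describe earlier work. The classification in odd characteristic is due to Willems \cite{Wi} and to Quebbemann, Scharlau and Schulte \cite{QSS}, whose methods also handle even forms in characteristic $2$. Cyclic groups are covered by Wall \cite{Wa} and Hesselink \cite{He}. The failure of Krull--Schmidt is discussed in \cite{Wi} and \cite[\S2.1]{M16}. The role of involutions for projective modules was found by Gow and Willems \cite{GW93} and developed in \cite{M16,GM}.

Theorem \ref{T:main} and Corollary \ref{C:cancel} are modelled on O'Meara's theory of dyadic lattices and their norm groups \cite[\S93]{OM}. The group $Q$ is an elementary zero-dimensional version of the twisted $Q$-groups of Weiss \cite{We}; compare the formulas of Banagl and Ranicki \cite{BR}. Proposition \ref{P:witt} is in the spirit of Weiss's exact sequence. Pairs of involutions and their doubling also govern the real topological cyclic homology of group rings \cite{DMP}, so trace methods should give another route to the first assertion of Theorem \ref{T:witt}. Those theories concern stable classes of forms, whereas Theorem \ref{T:main} concerns isometry classes. We use none of their results.

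Fix a class $\cC$ of modules which is closed under isomorphisms, direct sums, direct summands and duals. We have in mind all modules, or all projective modules. Until the end of Section \ref{S:witt} every module lies in $\cC$, and the finiteness of $G$ is not needed.

All homomorphisms are $kG$-linear. We identify $X^{**}$ with $X$, write $f^\T$ for the transpose of $f$, and regard invariant bilinear forms on $X$ as homomorphisms $X\to X^*$. Let $F(X)$ be the space of forms on $X$. Write $\ev\beta\in F(X)$ for the even form defined by $\beta:X\to X^*$, and $q[f]\in F(Y)$ for the pullback of $q\in F(X)$ along $f:Y\to X$. In both cases
\begin{equation}\label{E:add}
q[f+h]=q[f]+q[h]+\ev{h^\T\hat qf},
\end{equation}
\[
\widehat{q[f]}=f^\T\hat qf,\qquad \ev\beta[f]=\ev{f^\T\beta f},\qquad
\widehat{\ev\beta}=\beta+\beta^\T,\qquad\ev{\beta^\T}=\ev\beta .
\]

Let $T(X)$ be the quotient of $F(X)$ by the even forms, and let $\bar q$ be the class of $q$. For $\theta\in T(X)$ we write its pullback along $f$ as $\theta f$. By \eqref{E:add} this is additive in $f$. So $T$ is an additive functor, and $T(X)$ is a right $\End(X)$-module.

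A \emph{pair} is a module $X$ with an element $\theta\in T(X)$. A \emph{morphism} $\alpha:(X',\theta')\to(X,\theta)$ is a homomorphism with $\theta\alpha=\theta'$. When one exists, $(X,\theta)$ \emph{dominates} $(X',\theta')$. For the pairs $(X,\bar q)$ this agrees with the definition in the introduction.

\begin{Lemma}\label{L:unit}
If $X\cong X'$ and the pairs $(X,\theta)$, $(X',\theta')$ dominate each other, then the pairs are isomorphic.
\begin{proof}
We may take $X=X'$. Let $E=\End(X)$, let $I$ be the annihilator of $\theta$ in $E$, and write $\theta'=\theta f$ and $\theta=\theta'h$. Then $1+fh\in I$, so $fE+I=E$. By Bass's lemma on semilocal rings \cite[(20.9)]{La}, the coset $f+I$ contains a unit.
\end{proof}
\end{Lemma}

Let $U$ be a self-dual indecomposable module, and let $m_U(X)$ be its multiplicity as a summand of $X$. For $f\in\End(X)$ let $\chi_U(f)$ be the trace of $f$ on the quotient of $\Hom(U,X)$ by the maps which are not split injections. This is the sum of the residues in $k$ of the diagonal entries of $f$ at the summands isomorphic to $U$. So $\chi_U(1)=m_U(X)$ in $k$, $\chi_U(fh)=\chi_U(hf)$ and $\chi_U(f^\T)=\chi_U(f)$. Hence
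\begin{equation}\label{E:trace}
\chi_U\bigl(\tau(\beta+\beta^\T)\bigr)=0,\quad\mbox{for $\beta:X\to X^*$ and $\tau=\tau^\T:X^*\to X$.}
\end{equation}

The next fact is known \cite{GW95}.

\begin{Lemma}\label{L:odd}
If $q$ is a non-degenerate form on $X$ and $m_U(X)$ is odd, then $q$ is not even and $U$ carries a non-degenerate form.
\begin{proof}
We have $\chi_U(\hat q^{-1}\hat q)=1$, so $q$ is not even, by \eqref{E:trace}. Write $X=\bigoplus X_i$ with $X_i$ indecomposable, and let $q_i$ be the restriction of $q$ to $X_i$. Then $q$ differs from $\perp_iq_i$ by an even form. So $\sum_i\chi_U(\tau_i\hat q_i)=1$, where the $\tau_i$ are the diagonal entries of $\hat q^{-1}$. Thus for some $i$ we have $X_i\cong U$ and $\hat q_i$ is invertible.
\end{proof}
\end{Lemma}

\section{Isometry of forms}\label{S:isometry}

The \emph{dual} of a non-degenerate form $q$ on $X$ is $q^\vee=q[\hat q^{-1}]\in F(X^*)$. Its bilinear form is $\hat q^{-1}$, and $q^{\vee\vee}=q$. For $\alpha:X'\to X$ and $c\in F(X'^*)$ set $\alpha_*c=c[\alpha^\T]$. An isomorphism $\alpha$ is an isometry from $q'$ to $q$ if and only if $\alpha_*q'^\vee=q^\vee$.

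For a pair $(X,\theta)$ define
\[
Z(X,\theta)=\{c\in F(X^*)\mid\bar c=\theta\hat c\}.
\]
This is a Zariski closed additive subgroup of $F(X^*)$. If $q$ is non-degenerate then $\overline{q^\vee}=\bar q\hat q^{-1}$. So $q^\vee\in Z(X,\theta)$ if and only if $\bar q=\theta$. Thus dualizing turns the non-degenerate forms of class $\theta$ into an open subset of a group.

Let $N(X,\theta)$ be the set of all forms
\begin{equation}\label{E:N}
\ev{hf^\T}+p[f^\T],\qquad\mbox{where}\quad\theta f=0\quad\mbox{and}\quad\theta h=\bar p,
\end{equation}
for some module $Y$, maps $f:Y\to X$ and $h:Y^*\to X$, and form $p\in F(Y^*)$. Direct sums of the $Y$ show that $N(X,\theta)$ is a group. The form \eqref{E:N} has class $\bar pf^\T=\theta hf^\T$ and bilinear form $hf^\T+fh^\T+f\hat pf^\T$. So it lies in $Z(X,\theta)$, and we may set
\[
Q(X,\theta)=Z(X,\theta)/N(X,\theta).
\]

\begin{Lemma}\label{L:homotopy}
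Each morphism $\alpha:(X',\theta')\to(X,\theta)$ induces a homomorphism $\alpha_*:Q(X',\theta')\to Q(X,\theta)$, and all morphisms induce the same one.
\begin{proof}
It is immediate that $\alpha_*$ preserves the groups $Z$ and $N$. Let $\alpha+f$ be a second morphism, so that $\theta f=0$, and let $c\in Z(X',\theta')$. By \eqref{E:add},
\[
(\alpha+f)_*c+\alpha_*c=\ev{\alpha\hat cf^\T}+c[f^\T].
\]
This has the shape \eqref{E:N} with $h=\alpha\hat c$ and $p=c$, because $\theta\alpha\hat c=\theta'\hat c=\bar c$.
\end{proof}
\end{Lemma}

So pairs which dominate each other have canonically isomorphic groups $Q$. If $q$ is a non-degenerate form on $V$ and $\alpha:(V,\bar q)\to(X,\theta)$ is a morphism, we define
\[
\gamma(q)=\alpha_*q^\vee+N(X,\theta)\in Q(X,\theta).
\]
This does not depend on $\alpha$. It is an isometry invariant, and it is additive on orthogonal sums.

\begin{Proposition}\label{P:orbit}
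Let $c,c'\in Z(X,\theta)$ be non-degenerate, with $c+c'\in N(X,\theta)$. Then $c'=\alpha_*c$ for some automorphism $\alpha$ of $(X,\theta)$.
\begin{proof}
Write $N=N(X,\theta)$, let $A$ be the automorphism group of the pair, and let $I=\{f\in\End(X)\mid\theta f=0\}$. Then $I$ is a subspace and $A$ is a dense open subset of $1+I$. For $f\in I$ we have $(1+f)_*c=c+n_c(f)$, where
\[
n_c(f)=\ev{\hat cf^\T}+c[f^\T]\in N.
\]
Let $R$ be the set of all maps $hf^\T:X^*\to X$ with $f:Y\to X$, $h:Y^*\to X$ and $\theta f=0$, $\theta h=0$. It is a subspace. So $N_0=\{\ev v\mid v\in R\}$ is a subspace of $F(X^*)$, and it is contained in $N$. Put $q=c^\vee$, so that $\bar q=\theta$.

\emph{Step 1: $n_c$ induces an additive surjection $I\to N/N_0$.} By \eqref{E:add}, the sum $n_c(f+f')+n_c(f)+n_c(f')$ equals $\ev{f'\hat cf^\T}$, which lies in $N_0$. Now take a form \eqref{E:N} and let $f_1=fh^\T\hat q\in I$. Then $f_1^\T=\hat qhf^\T$, so
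\[
n_c(f_1)=\ev{hf^\T}+q[h][f^\T].
\]
As $\theta h=\bar p$, we have $q[h]+p=\ev\beta$ for some $\beta$. So $n_c(f_1)$ differs from \eqref{E:N} by $\ev{f\beta f^\T}\in N_0$.

\emph{Step 2: the non-degenerate elements of $c+N_0$ lie in one $A$-orbit.} For $v=hf^\T\in R$ we have $v\hat q\in I$ and
\[
n_c(v\hat q)=\ev v+q[v^\T].
\]
As $\theta f=0$, we can write $q[f]=\ev\beta$. So $q[v^\T]=\ev{h\beta h^\T}\in N_0$. Therefore $v\mapsto n_c(v\hat q)$ is a polynomial map $R\to N_0$. Its linear part $v\mapsto\ev v$ is surjective, so the map is dominant. It follows that the $A$-orbit of $c$ contains a dense open subset of $c+N_0$. The same argument applies to any other non-degenerate element of this coset, and two dense open subsets meet.

\emph{Step 3.} By Step 1, $n_c$ gives a homomorphism of algebraic groups $I\to F(X^*)/N_0$ with image $N/N_0$. So this image is closed and irreducible. Moreover the image of the orbit of $c$ in $F(X^*)/N_0$ contains a dense open subset of $(c+N)/N_0$. The same is true of $c'$. Hence the two orbits contain elements which are congruent modulo $N_0$. By Step 2, applied to those elements, the orbits coincide.
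\end{proof}
\end{Proposition}

The proof shows that $N(X,\bar q)$ is the Zariski closure of $n_c(I)$, where $c=q^\vee$. So it is computed from $\End(X)$ and does not depend on $\cC$, and $Q(X,\bar q)$ is a commutative algebraic group.

\begin{proof}[Proof of Theorem \ref{T:main}]
The conditions are necessary by Lemma \ref{L:homotopy}. Suppose that they hold. By Lemma \ref{L:unit} we may assume that $X=X'$ and $\bar q=\bar q'$. Then (iii) says that $q^\vee+q'^\vee\in N(X,\bar q)$, and Proposition \ref{P:orbit} provides an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cancel}]
The forms $q$, $q\perp p$ and $q'$ have the same norm. The modules of $q$ and $q'$ are isomorphic, by the Krull--Schmidt theorem for modules. Finally $\gamma(q)+\gamma(p)=\gamma(q')+\gamma(p)$. Now apply Theorem \ref{T:main}.
\end{proof}

\section{Witt equivalence}\label{S:witt}

A non-degenerate form is \emph{metabolic} if it vanishes on a direct summand $L$ of its module with $L=L^\perp$. For instance $q\perp q$ is metabolic. Two forms are \emph{Witt equivalent} if they become isometric after adding metabolic forms. In this section we fix a pair $(X,\theta)$ and a form $q_0$ on $X$ of class $\theta$.

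\begin{Lemma}\label{L:parity}
Let $q$ be a non-degenerate form on $V$, dominated by $(X,\theta)$, and let $c$ represent $\gamma(q)\in Q(X,\theta)$. Then $m_U(V)=\chi_U(\hat c\hat q_0)$ in $k$, for every self-dual indecomposable module $U$.
\begin{proof}
First, $\chi_U(\hat c\hat q_0)=0$ if $c$ has the shape \eqref{E:N}. Indeed the even term contributes $0$ by \eqref{E:trace}. The other contributes $\chi_U(\hat p\,f^\T\hat q_0f)$, which vanishes by \eqref{E:trace} because $q_0[f]$ is even. So we may take $c=\alpha_*q^\vee$. As $q_0[\alpha]+q$ is even, we get
\[
\chi_U(\hat c\hat q_0)=\chi_U(\hat q^{-1}\alpha^\T\hat q_0\alpha)=\chi_U(\hat q^{-1}\hat q)=m_U(V).\qedhere
\]
\end{proof}
\end{Lemma}

\begin{Proposition}\label{P:witt}
Consider the non-degenerate forms dominated by $(X,\theta)$.
\begin{itemize}
\item[(i)] If $q$ is metabolic then $\gamma(q)=0$.
\item[(ii)] Every element of $Q(X,\theta)$ is $\gamma(q)$ for a form $q$ on a direct summand of $X^*\oplus X$.
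\item[(iii)] If $\gamma(q)=0$ then $q$ is Witt equivalent to $0$.
\end{itemize}
\begin{proof}
(i) Let $q$ be a form on $V$ which vanishes on the summand $L=L^\perp$, and let $\alpha\in\End(V)$ be a projection with kernel $L$. Then $\bar q\alpha=\bar q$. So $\alpha_*q^\vee=q[\hat q^{-1}\alpha^\T]$ is congruent to $q^\vee$ modulo $N(V,\bar q)$. This form is zero, because $\hat q^{-1}\alpha^\T$ has image $L^\perp=L$.

(ii) Let $c\in Z(X,\theta)$ and put $\phi=\hat q_0\hat c\in\End(X^*)$. Write $X^*=Y_1\oplus Y_2$, with $1+\phi$ nilpotent on $Y_1$ and invertible on $Y_2$. As $\phi$ is self-adjoint for $\hat c$, the two summands are orthogonal. We have $X=Y_1^*\oplus Y_2^*$. Let $\iota:Y_2^*\to X$ be the inclusion. On $V=X^*\oplus Y_2^*$, with projections $\pi_1$ and $\pi_2$, define
\[
q=c[\pi_1]+q_0[\iota\pi_2]+\ev{\pi_1^\T\iota\pi_2}.
\]
Suppose that $\hat q(\xi,\eta)=0$. Then $\hat c\xi=\iota\eta$ and $\iota^\T(\xi+\hat q_0\iota\eta)=0$. So $\iota^\T(1+\phi)\xi=0$, which gives $\xi\in Y_1$. Then $\hat c\xi\in Y_1^*\cap Y_2^*=0$. Hence $\eta=0$ and $\phi\xi=0$, and so $\xi=0$. Thus $q$ is non-degenerate.

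Put $\alpha=\hat c\pi_1+\iota\pi_2$. Then $\theta\alpha=\bar q$, as $\theta\hat c=\bar c$. Also $\alpha=j^\T\hat q$, where $j:X^*\to V$ is the inclusion. So $\alpha_*q^\vee=q[j]=c$.

(iii) By Lemma \ref{L:parity}, each self-dual indecomposable module has even multiplicity in the module $V$ of $q$. As $V\cong V^*$, we get $V\cong Y\oplus Y^*$ for some $Y$. So $V$ carries a metabolic even form $q'$. Let $p$ be the form on $X\oplus X^*$ which is the sum of $q_0$ and the even form defined by evaluation. It is metabolic and has the same norm as $\theta$. By (i) and Theorem \ref{T:main}, $q\perp p\cong q'\perp p$.
\end{proof}
\end{Proposition}

\section{Forms on projective modules}\label{S:projective}

From now on $\cC$ is the class of projective modules. For a form $q$ on $P$ define
\[
\theta_q:P\to k\Omega,\qquad\theta_q(x)=\sum_{t\in\Omega}\sqrt{\hat q(x,tx)}\;t .
\]
This is a homomorphism, and it is zero if $q$ is even. Set $M(q)=\theta_q(P)$.

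We need some notation for forms on $P^*$. For $x,y\in P$ let $x\cdot y:P^*\to P$ be the map $\xi\mapsto\sum_g\xi(gx)gy$. These maps identify $\Hom(P^*,P)$ with the coinvariants $P\otimes_GP$. In the same way $\Hom(P^*,k\Omega)=k\Omega\otimes_GP$, where $t\otimes x$ is the map $\xi\mapsto\sum_g\xi(gx)\,gtg^{-1}$. Put $\{x,y\}=\ev{x\cdot y}$. For $r\in\Omega$ define $\eps_r(x)\in F(P^*)$ to be $x\cdot rx$ in the symmetric case, and
\[
\xi\mapsto\sum_{g\in G/\langle r\rangle}\xi(gx)\xi(grx)
\]
in the quadratic case. In both cases its bilinear form is $x\cdot rx$. These symbols commute with homomorphisms. The symbol $\{x,y\}$ is bilinear, symmetric and $G$-invariant, and
\begin{equation}\label{E:symbols}
\begin{aligned}
\{x,rx\}&=0,&\qquad\eps_r(x+y)&=\eps_r(x)+\eps_r(y)+\{x,ry\},\\
\eps_r(\lambda x)&=\lambda^2\eps_r(x),&\eps_{grg^{-1}}(gx)&=\eps_r(x).
\end{aligned}
\end{equation}

Suppose that $P=k\cX$ for a free $G$-set $\cX$. A form on $P^*$ has one free coefficient for each $G$-orbit of unordered pairs $x,y\in\cX$, where $x=y$ is allowed. So $F(P^*)$ has a basis consisting of one $\{x,y\}$ for each such orbit with $y\notin\Omega x$, and one $\eps_r(x)$ for each orbit on $\Omega\times\cX$. The elements $\{x,y\}$ span the even forms.

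\begin{Lemma}\label{L:T}
The map $\bar q\mapsto\theta_q$ identifies $T(P)$ with $\Hom(P,k\Omega)$. The class of $\eps_r(x)$ is $r\otimes x$. A form $q$ dominates $q'$ if and only if $M(q')\subseteq M(q)$.
\begin{proof}
For $c=\eps_r(x)$ we have $\hat c(\xi,t\xi)=\sum_g\xi(gx)\xi(tgrx)$. The terms for $g$ and $tgr$ cancel, unless $t=grg^{-1}$, when the term is $\xi(gx)^2$. So $\theta_c=r\otimes x$. The basis above now proves the first statement for free modules, and it passes to direct summands. The last statement follows from projectivity.
\end{proof}
\end{Lemma}

Fix a union $\Sigma$ of conjugacy classes in $\Omega$, a free $G$-set $\cX$ and a surjective $G$-map $\pi:\cX\to\Sigma$. Put $P=k\cX$, extend $\pi$ linearly, and let $K=\ker\pi$. By Lemma \ref{L:T}, $(P,\pi)$ is a pair. We abbreviate $Z=Z(P,\pi)$ and $N=N(P,\pi)$. Let $\cU_\Sigma$, $\cD_\Sigma$ and $\cW_\Sigma$ be the parts of $\cU$, $\cD$ and $\cW$ which involve only pairs from $\Sigma$.

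The group $Z$ lies in the space $F_\Sigma$ spanned by the even forms and the $\eps_r(x)$ with $r\in\Sigma$. Define an additive surjection $\Phi:F_\Sigma\to k\cU_\Sigma\oplus k\cD_\Sigma$ on multiples of basis elements by
\[
\lambda\{x,y\}\mapsto\lambda\{\pi x,\pi y\},\qquad\lambda^2\eps_r(x)\mapsto\lambda[r,\pi x].
\]
Here a linked pair is read as $0$. Then $\Phi\{x,y\}=\{\pi x,\pi y\}$ for all $x,y\in P$, if the right hand side is extended bilinearly.

\begin{Proposition}\label{P:compute}
$\Phi$ induces an isomorphism $Q(P,\pi)\to\cW_\Sigma$.
\begin{proof}
Let $L$ be the span of the $\{x,y\}$ and $\eps_r(x)$ with $x\in K$, $y\in P$ and $r\in\Sigma$.

\emph{Step 1: $\ker\Phi=L$.} Clearly $\Phi\{x,y\}=0$ for $x\in K$. So $x\mapsto\Phi\eps_r(x)$ is additive on $K$. Now $K$ is spanned by the $x+x'$ with $x,x'\in\cX$ and $\pi x=\pi x'=s$, say. By \eqref{E:symbols},
\[
\Phi\eps_r(\lambda x+\lambda x')=\lambda[r,s]+\lambda[r,s]+\lambda^2\{s,rsr\}=0 .
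\]
Thus $L\subseteq\ker\Phi$. Conversely $\ker\Phi$ is spanned by the basis elements with image $0$ and the sums of two basis elements with the same image. These have the following shapes, where $\pi x=\pi x'$ and $\pi y=\pi y'$:
\begin{align*}
\{x,y\}&=\{x,y+rx\},\quad\mbox{with $\pi y=\pi(rx)$ and $r\in\Omega$},\\
\{x,y\}+\{x',y'\}&=\{x+x',y\}+\{x',y+y'\},\\
\eps_r(x)+\eps_r(x')&=\eps_r(x+x')+\{x,r(x+x')\}.
\end{align*}
All of them lie in $L$.

\emph{Step 2: $\Phi(Z)=\cW_\Sigma$.} The group $Z$ is the kernel of the additive map $\Psi:F_\Sigma\to k\Sigma\otimes_GP$ given by $\Psi(c)=\bar c+\pi\hat c$. We have
\[
\Psi\{x,y\}=\pi x\otimes y+\pi y\otimes x,\qquad\Psi\eps_r(x)=r\otimes x+\pi(rx)\otimes x .
\]
So if $\Phi(c)=(a,\kappa)$, then $(1\otimes\pi)\Psi(c)\in k\cD_\Sigma$ is the difference of the two sides of \eqref{E:W}. This gives $\Phi(Z)\subseteq\cW_\Sigma$. Also $\Psi\eps_r(x)=r\otimes x$ for $x\in K$, and these elements generate the kernel of $1\otimes\pi$. Therefore any $c$ with $\Phi(c)\in\cW_\Sigma$ can be moved into $Z$ by adding an element of $L$.

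\emph{Step 3: $N\subseteq L$.} In \eqref{E:N} the map $f$ has image in $K$. So $\ev{hf^\T}$ is a sum of terms $\{x,y\}$ with $x\in K$. The class of $p$ is $\pi h$, which takes values in $k\Sigma$. So $p$ is a sum of terms $\{y,y'\}$ and $\eps_r(y)$ with $r\in\Sigma$, and hence $p[f^\T]\in L$.

\emph{Step 4: $Z\cap L\subseteq N$.} Take $Y=kG$ in \eqref{E:N}. This shows that $N$ contains $\{x,y\}+\sum_r\lambda_r^2\eps_r(x)$ whenever $x\in K$, $y\in P$ and $\pi y=\sum_r\lambda_rr$. In particular $\{x,y\}\in N$ for $x,y\in K$, and
\begin{equation}\label{E:cong}
\{x,y\}\equiv\eps_{\pi y}(x)\pmod N,\qquad\mbox{for $x\in K$ and $y\in\cX$.}
\end{equation}
So $r\otimes x\mapsto\eps_r(x)$ defines an additive surjection $\mu:k\Sigma\otimes_GK\to L/N$. Its composite with $\Psi$ is the natural map $k\Sigma\otimes_GK\to k\Sigma\otimes_GP$. We must show that $\mu$ vanishes on the kernel of this natural map.

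That kernel is $H_1(G,k[\Sigma\times\Sigma])$, because $k\Sigma\otimes P$ is free. By Shapiro's lemma it is spanned by the elements $r\otimes y$ with $y=x+gx$, where $x\in\cX$ and $g$ centralizes both $r$ and $s=\pi x$. For these, \eqref{E:symbols} gives
\[
\eps_r(y)=\{x,rgx\}=\{gx,rx\}=\{y,rx\}.
\]
So $\eps_r(\lambda y)\equiv\eps_{rsr}(\lambda^2y)$ modulo $N$ for all $\lambda\in k$, by \eqref{E:cong}. Define $r_0=r$ and $r_{i+1}=r_isr_i$. Then $g$ centralizes each $r_i$, and therefore
\[
\mu(r_i\otimes\lambda y)=\mu(r_{i+1}\otimes\lambda^2y).
\]
Choose $m\geq0$ and $n\geq1$ with $r_{m+n}=r_m$. Then $\mu(r_m\otimes(\lambda+\lambda^{2^n})y)=0$. Every element of $k$ has the form $\lambda+\lambda^{2^n}$, so $\mu$ vanishes on $r_m\otimes ky$. Hence it vanishes on $r\otimes ky$.
\end{proof}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{T:witt}]
Take $\Sigma=\Omega$. Then $(P,\pi)$ dominates every non-degenerate form $q$ on a projective module $V$. Choose $\alpha:V\to P$ with $\pi\alpha=\theta_q$ and set
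\[
w(q)=\Phi(\alpha_*q^\vee).
\]
By Propositions \ref{P:witt} and \ref{P:compute}, this defines an isomorphism $W(G)\to\cW$.

The map $\Phi$ is compatible with $G$-maps between free $G$-sets over $\Omega$. So $w(q)$ can be computed from any $\pi:\cX\to\Sigma$ with $M(q)\subseteq k\Sigma$. If $M(q)=M(q')=k\Sigma$, then $q$ and $q'$ have the same norm as $(P,\pi)$. By Proposition \ref{P:compute} the condition $w(q)=w(q')$ then means that $\gamma(q)=\gamma(q')$, and Theorem \ref{T:main} applies.
\end{proof}

Note that for $c\in Z$ the $\kappa$-component of $\Phi(c)$ is $(1\otimes\pi)\bar c=(\pi\otimes\pi)\hat c$. So the $\kappa$-component of $w(q)$ is simply the image of $\hat q^{-1}\in V\otimes_GV$ under $\theta_q\otimes\theta_q$.

\section{Strongly real classes and dihedral subgroups}

We use the following standard form of Lang's theorem \cite[\S14]{Mu}. Let $\phi$ be an additive endomorphism of a finite dimensional $k$-space $E$, with $\phi(\lambda v)=\lambda^2\phi(v)$. Then $1+\phi$ is surjective, and its kernel has order $2^d$, where $d=\dim\bigcap_n\phi^nE$. It follows that a linear surjection which commutes with two such maps is surjective on their fixed points.

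\begin{proof}[Proof of Corollary \ref{C:structure}]
Define $\phi$ on $k\cD$ by $\phi(\lambda[r,s])=\lambda^2[rsr,s]$. Equation \eqref{E:W} prescribes $(1+\phi)\kappa$ as a linear function of $a$. So $\cW$ is smooth, and the projection $\cW\to k\cU$ is surjective and \'etale, with kernel the fixed points of $\phi$. The identity component $\cW^0$ is a connected commutative group of dimension $u$ and exponent $2$. Thus $\cW^0\cong k^u$ and $\cW\cong\cW^0\times\cW/\cW^0$.

Let $E$ be the $k$-space whose basis is the set of conjugacy classes $(rs)^G$ with $r,s\in\Omega$, and define $\psi$ on $E$ by $\psi(\lambda g^G)=\lambda^2(g^2)^G$. The fixed points of $\psi$ form a group of order $2^\sigma$. The linear surjection $k\cD\to E$, $[r,s]\mapsto(rs)^G$, intertwines $\phi$ and $\psi$, and it kills $[s,t]+[t,s]$. Hence
\[
\rho(a,\kappa)=\sum_{[r,s]\in\cD}\kappa_{r,s}^2\,(rs)^G
\]
defines a homomorphism from $\cW$ onto the fixed points of $\psi$. As its image is finite, $\rho$ vanishes on $\cW^0$.

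Let $U$ be the projective cover of a self-dual irreducible module $S$, and let $\op{tr}_S$ be the trace function of $S$. We apply Lemma \ref{L:parity} to $(P,\pi)$, with $\Sigma=\Omega$. Choose $q_0$ so that, for $x,y\in\cX$, the value $\hat q_0(x,y)$ is $1$ if $y=\pi(x)x$ and $0$ otherwise. Let $c=\eps_r(x)$, where $x\in\cX$ and $\pi x=s$. Then $\hat c\hat q_0$ sends $x$ to $srx$ and kills the other orbits. So $\chi_U(\hat c\hat q_0)=\op{tr}_S(rs)$. Even forms $c$ contribute $0$. Therefore a form $q$ on $V$ with $w(q)=(a,\kappa)$ satisfies
\begin{equation}\label{E:mult}
m_U(V)=\sum_{[r,s]\in\cD}\kappa_{r,s}^2\op{tr}_S(rs)=\op{tr}_S(\rho(a,\kappa))\quad\mbox{in $k$.}
\end{equation}

Suppose that all the $m_U(V)$ are even. Then $V$ carries a metabolic form. The non-degenerate forms on $V$ make up an irreducible variety, and $w$ is continuous on it. Indeed $\alpha$ can be chosen to depend linearly on $\theta_q$, and then $w(q)$ is built from the coefficients of $q$ by rational operations and square roots. So $w(q)\in\cW^0$.

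Together with \eqref{E:mult}, this shows that $\cW^0$ is the kernel of $\rho$, and also the kernel of the map $w(q)\mapsto(m_U(V)\bmod2)_U$. The first description gives (i). The second gives (ii), by Lemma \ref{L:odd}.

For (iii), let $H\leq G$ and write $\cU(H)$, $\cD(H)$ and $\cW(H)$ for the objects attached to $H$. Induction of forms commutes with duals, with the maps $\theta_q$, and with the symbols $\{x,y\}$ and $\eps_r(x)$. So it corresponds to the natural map $\cW(H)\to\cW$, under which pairs that become linked in $G$ are sent to $0$. Let $H$ run over the subgroups $\langle s,t\rangle$. Each element of $\cU$ comes from some $\cU(H)$, and $\cW(H)\to k\cU(H)$ is onto. So induced forms realize every value of $a$. The elements of $\cW$ with $a=0$ are the fixed points of $\phi$. These are sums of induced elements too, because $\bigoplus_Hk\cD(H)\to k\cD$ is surjective and commutes with $\phi$.
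\end{proof}

\section{Examples}

\begin{Example}
Let $G=\langle r,s\rangle$ be a Klein four-group, and consider the symmetric case. For $\lambda\in k$ let $q_\lambda$ be the form on $kG$ with
\[
q_\lambda(1,r)=\lambda^2,\qquad q_\lambda(1,s)=(1+\lambda)^2,\qquad q_\lambda(1,1)=q_\lambda(1,rs)=0 .
\]
Then $M(q_\lambda)$ is spanned by $v=\lambda r+(1+\lambda)s$. So the $q_\lambda$ are pairwise non-isometric. The invariant $\kappa$ of $q_\lambda$ is $v\otimes v$.

Let $\lambda\ne\mu$ and put $\delta=\lambda+\mu$. Then $q_\lambda\perp q_\mu$ has norm $kr+ks$, and
\[
\kappa=\delta^2([r,r]+[s,s])+(\delta+\delta^2)([r,s]+[s,r]),\qquad a=(\delta+\delta^2)\{r,s\}.
\]
So $\delta$ is a complete isometry invariant for these sums. The case $\delta=1$ is Willems's counterexample to Krull--Schmidt \cite[\S2.1]{M16}. Varying $\delta$ shows that condition (iii) of Theorem \ref{T:main} cannot be dropped.
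\end{Example}

\begin{Example}
Let $G=\op{SL}_2(2^n)$, in the quadratic case. Two distinct involutions are linked if and only if they do not commute. There are $2^{n-1}-1$ orbits of unordered commuting pairs, and all $2^n$ classes of odd order are strongly real. So $W(G)\cong k^{2^{n-1}-1}\times({\mathbb Z}/2)^{2^n}$.
\end{Example}

\begin{Example}\label{Ex:U33}
Let $G=\op{PSU}_3(3)$, in the quadratic case. We use the tables in \cite{Atlas,JLPW}. There are $63$ involutions and four orbits of ordered pairs, with products in the classes $1A$, $2A$, $3B$ and $4C$. The first three orbits are linked. The last is not, because no element of order $8$ is real. So $W(G)\cong k\times({\mathbb Z}/2)^2$.

On the classes $1A,3A,3B,7A,7B$ the real irreducible Brauer characters are
\[
\varphi_1=(1,1,1,1,1),\quad\varphi_6=(6,-3,0,-1,-1),\quad\varphi_{14}=(14,5,-1,0,0).
\]
As $\varphi_6$ is even on $1A$ and $3B$, its principal indecomposable module is not of quadratic type, by \eqref{E:mult} or \cite[Theorem 1]{GM}. The permutation module on the involutions has Brauer character
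\[
(63,9,0,0,0)=3(\varphi_1+\varphi_6+\varphi_{14}).
\]
The multiplicity of a non-trivial irreducible module in this module is the Frobenius--Schur indicator of the corresponding principal indecomposable character \cite{Ro}. So the principal indecomposable character of $\varphi_6$ has indicator $3$. This disproves the conjecture at the end of \cite[\S6]{GM}, which predicts an even indicator for every weakly real principal indecomposable character.
\end{Example}

\section{Blocks with finitely many forms}

In this section we are in the symmetric case, so $1\in\Omega$. We use Murray's theorem \cite{M06} that each projective indecomposable summand of $k\Omega$ belongs to a block of defect zero.

\begin{proof}[Proof of Theorem \ref{T:block}]
The block $B$ is real. If it has defect zero, with irreducible module $S$, then the forms on $S\otimes k^n$ correspond to the symmetric bilinear forms on $k^n$. So there are at most two non-degenerate ones, up to isometry.

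Suppose that $B$ has positive defect. Let $e$ be its block idempotent and put $M=e\,k\Omega$. By Lemmas \ref{L:odd} and \ref{L:T}, $M\ne0$. So $M$ is not projective, by Murray's theorem. We regard invariant bilinear forms on $M$ as forms on $k\Omega$ which vanish on $(1-e)k\Omega$.

We claim that some non-zero symmetric such form $\beta$ vanishes on all linked pairs. For symmetric $\beta$, the formula of Section \ref{S:projective} defines $\theta_\beta\in\End(M)$, with matrix entries $\sqrt{\beta(s,rsr)}$ for $r,s\in\Omega$. If the claim is false, the semilinear map $\beta\mapsto\theta_\beta$ is injective. It kills every $\beta+\beta^\T$, so all invariant bilinear forms on $M$ are symmetric. As $M$ is self-dual, the map is then onto $\End(M)$. Hence the symmetric matrix $e(r,s)$ of $e$ on $k\Omega$ is $\sqrt{\beta(s,rsr)}$ for some $\beta$.

Let $z$ be an involution and let $\Omega_z=\Omega\cap\op{C}_G(z)$. Then $e(tz,s)=e(t,s)$ for $s,t\in\Omega_z$. The restriction of the matrix to $\Omega_z\times\Omega_z$ is the Brauer image of $e$, so it is idempotent. Its square has entries $\sum_{t\in\Omega_z}e(t,r)e(t,s)$, and these vanish because the terms for $t$ and $tz$ are equal. So the Brauer quotient of $M$ at $\langle z\rangle$ is zero for every involution $z$. As $M$ is a summand of a permutation module, it is projective \cite{Br}. This contradiction proves the claim.

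Fix such a $\beta$, and view it as a non-zero linear function on $k\cU$. Take $(P,\pi)$ with $\Sigma=\Omega$. For $c\in F(P^*)$ let $\ell(c)$ be the value of $\beta$ on the first component of $\Phi(e_*c)$. Then $\ell$ is $k$-linear. It vanishes on $L=\ker\Phi$, as $eK\subseteq K$, and $\ell\{x,y\}=\beta(\pi x,\pi y)$. So $\ell$ induces a homomorphism
\[
\cW\to k,\qquad(a,\kappa)\mapsto\beta(a)+\lambda(\kappa)^2,
\]
for some linear function $\lambda$. Its differential is not zero, because $\cW\to k\cU$ is \'etale. So it has infinite image. It vanishes on $w(q)$ if $q$ is a form on a module annihilated by $e$, since then $e\alpha=0$.

Every form on a module $V$ is the orthogonal sum of its restrictions to $eV$ and $(1-e)V$. It follows that the forms on projective $B$-modules represent infinitely many Witt classes. By Proposition \ref{P:witt}(ii), each of these classes is represented on a direct summand of $e(P^*\oplus P)$. There are only finitely many such summands, up to isomorphism. So one of them carries infinitely many pairwise non-isometric non-degenerate forms.
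\end{proof}

\end{document}
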